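\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}

\begin{document}

\begin{abstract}
Let $\F_n$ be the manifold of complete flags in $\R^n$, $n\ge4$. We show that a continuous $W^{1,2}_{\loc}$-mapping from a domain in $\F_n$ to $\F_n$ is projective, up to duality, as soon as its Pansu differential is invertible on a set of positive measure. This fails in $W^{1,p}_{\loc}$ for every $p<2$. Kleiner, M\"uller and Xie obtained the conclusion for $p>(n^3-n)/6$, assuming invertibility almost everywhere. The result is deduced from a splitting theorem for all continuous $W^{1,2}_{\loc}$-mappings between real flag manifolds of any two dimensions.
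\end{abstract}

\title{Rigidity of flag manifolds without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Kleiner, M\"uller and Xie \cite{KMX} proved a rigidity theorem for nondegenerate Sobolev mappings of the real flag manifold. In this paper we remove the nondegeneracy hypothesis, allow the domain and target to be different flag manifolds, and find the exact range of Sobolev exponents for which the resulting statement holds.

We begin with some notation; details are given in Section~\ref{sec_prelim}. Let $\F(H)$ be the manifold of complete flags in a real vector space $H$, and let $\F_n=\F(\R^n)$. A tangent vector is \emph{horizontal} if it is a sum of vectors each of which moves only one subspace of the flag. The horizontal bundle is preserved by $\GL(n,\R)$ and by the duality
$$\psi(V_1,\dots,V_{n-1})=(V_{n-1}^\perp,\dots,V_1^\perp).$$
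It is locally modelled on the Carnot group $N_n$ of unipotent triangular matrices, which has step $n-1$ and homogeneous dimension $(n^3-n)/6$. A Sobolev mapping $f$ between flag manifolds has an approximate Pansu differential $D_Pf$ almost everywhere.

Let $n\ge4$ and let $U\subset\F_n$ be connected and open. By \cite[Theorem~1.1]{KMX}, if $f:U\to\F_n$ is a continuous $W^{1,p}_{\loc}$-mapping with $p>(n^3-n)/6$, and $D_Pf$ is invertible almost everywhere, then $f$ is the restriction of $\gamma$ or $\psi\circ\gamma$ for some $\gamma\in\GL(n,\R)$. Our first result weakens both hypotheses.

\begin{theorem}\label{thm_main}
Let $n\geq4$, let $U\subset\F_n$ be connected and open, and let $f:U\to\F_n$ be a continuous $W^{1,2}_{\loc}$-mapping. Assume one of the following:
\begin{enumerate}
\item $D_Pf$ is invertible on a set of positive measure;
\item $f$ is Pansu differentiable at one point, with invertible differential.
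\end{enumerate}
Then $f$ is the restriction of $\gamma$ or $\psi\circ\gamma$ for some $\gamma\in\GL(n,\R)$. If $n\ge5$ and (1) holds, the conclusion holds almost everywhere without the continuity assumption.
\end{theorem}

The exponent is optimal for every $n$.

\begin{theorem}\label{thm_sharp}
For every $n\ge4$ there is a continuous mapping $f:N_n\to N_n$ which belongs to $W^{1,p}_{\loc}$ for all $p<2$, is the identity on a half-space, and satisfies $\operatorname{rank}D_Pf\le1$ almost everywhere on the complementary half-space.
\end{theorem}

Theorem~\ref{thm_main} comes from a result which makes no assumption on the differential. Let $\dim H=r$. We call a mapping $\F_n\supset U\to\F(H)$ \emph{projective} if, possibly after composition with a duality of $\F(H)$, it is given almost everywhere by
\begin{equation}\label{eq_projective}
(V_1,\dots,V_{n-1})\longmapsto\big(T(V_{k+t}\cap B)\big)_{1\le t\le r-1},
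\end{equation}
where $B\subset\R^n$ is a subspace of codimension $k$ and $T:B\to H$ is a linear surjection. For $r=n$ these are the mappings in Theorem~\ref{thm_main}. We say that a Sobolev mapping has \emph{step at most $s$} if its Pansu differential vanishes almost everywhere on the layers of degree greater than $s$.

\begin{theorem}\label{thm_split}
Let $n,m\ge2$, let $U\subset\F_n$ be connected and open, and let $f:U\to\F_m$ be a continuous $W^{1,2}_{\loc}$-mapping. Then there is a fixed partial flag $0=A_0\subset\dots\subset A_d=\R^m$ which is refined by $f(x)$ for almost every $x$, such that each induced mapping $U\to\F(A_l/A_{l-1})$ is projective or has step at most $2$. Without the continuity assumption the same holds with ``step at most $3$''.
\end{theorem}

Factors of step $2$ are flexible: one may compose a block projection $N_n\to N_3$ with any contact mapping of the Heisenberg group $N_3$. We record two further consequences. The first is rigidity in arbitrary codimension. The second is a gap theorem which requires no bound on the derivative.

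\begin{corollary}\label{cor_embed}
Let $n\ge4$ and let $f$ be a continuous mapping as in Theorem~\ref{thm_split}. If $D_Pf$ is injective on a set of positive measure, then some $A_l/A_{l-1}$ has dimension $n$, and the corresponding factor is induced by a linear isomorphism, up to duality.
\end{corollary}

\begin{corollary}\label{cor_gap}
Let $n\ge4$ and let $U\subset\F_n$ be connected and open. The inclusion $U\to\F_n$ has a neighborhood in the compact-open topology in which every $W^{1,2}_{\loc}$-mapping is the restriction of an element of $\GL(n,\R)$.
\end{corollary}

We do not know whether continuity is needed in Theorem~\ref{thm_main}(1) when $n=4$. We treat only real flag manifolds.

\subsection*{Background and historical notes}
Rigidity of smooth contact diffeomorphisms of $\F_n$ belongs to the theory of Tanaka and Yamaguchi \cite{Ya}. The $C^2$ case is treated in \cite{CDKR}, and the $C^1$ and Euclidean bilipschitz cases in \cite{Le}. The closest earlier work is \cite{KMX}, which also contains further history. Its proof applies the Pullback Theorem of \cite{KMX1} to forms of weight $n(n-1)/2$ in absolute value. In \cite{KMX2} the Pullback Theorem is extended, for mappings into Carnot groups, to exponents as low as that weight, and the question of the threshold exponent for rigidity is raised.

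The exponent $2$ is also critical for Euclidean product rigidity, where the differential is assumed invertible almost everywhere \cite{KMSX}. Like that paper, we exploit the vanishing of $2\times2$ minors. Our Lemma~\ref{lem_closed} is a Sobolev substitute for the fact that Lipschitz and suitable H\"older mappings of a disk into the first Heisenberg group factor through trees, due to Wenger--Young \cite{WY1} and Z\"ust \cite{Zu}. The construction for Theorem~\ref{thm_sharp} uses singular retractions as in Hardt--Lin \cite{HL}, and repeated refinement of horizontal $1$-skeleta as in Wenger--Young \cite{WY2}.

\subsection*{Discussion of the proof}
For large $p$, the computation in \cite[Section~3]{KMX} can be adapted to mappings which are degenerate on part of the domain. At $p=2$ the pulled back forms need not be integrable, and we use a different method.

Write $f=(W_1,\dots,W_{m-1})$. Wherever $D_Pf$ is nonzero on the third layer, three consecutive subspaces $W_{j-1},W_j,W_{j+1}$ depend to first order only on three consecutive subspaces $V_{i-1},V_i,V_{i+1}$, up to duality. We restrict $f$ to the fibers of $V\mapsto V_i$. A blow-up argument produces a level set of $W_j$ of positive measure in the fiber. On this set the derivative of $W_j$ transverse to the fiber is linear in the direction, which makes $W_{j\pm1}$ algebraic there. It follows that the level set fills the fiber. When four consecutive subspaces are involved, two such fibrations are available, and together they spread the information over $U$.

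With only three subspaces one direction is missing; this is the case $n=4$. Here we associate with $f$ a mapping $g$ of the Grassmannian, defined by periods of closed forms on the fibers. Its pointwise derivative is nonzero exactly where $f$ is nondegenerate. The main difficulty is to show that $g$ is a Sobolev mapping. We do so by computing the periods in two disjoint ranges of directions, each of which controls the frequencies missed by the other.

\subsection*{Organization of the paper}
Section~\ref{sec_fibers} studies $f$ on the fibers, and Section~\ref{sec_projective} identifies the projective factors. The case $n=4$ is treated in Section~\ref{sec_four}. The rigidity results are proved in Section~\ref{sec_proofs}, and Theorem~\ref{thm_sharp} in Section~\ref{sec_example}.

\section{Preliminaries}\label{sec_prelim}

\subsection{The flag manifold}
We take $N_n$ to be the lower triangular unipotent group, with Lie algebra $\fn_n$ graded by the subdiagonals and with Carnot dilations $\delta_r$. For $1\le k\le n-1$, let $X_k$ be the left invariant field given by the elementary matrix in position $(k+1,k)$. Then
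\begin{equation}\label{eq_relations}
[X_k,X_l]=0\quad\text{if }|k-l|\ge2,\qquad [X_k,[X_k,X_{k\pm1}]]=0.
\end{equation}
Letting $V_k$ be the span of the first $k$ columns identifies $N_n$ with a dense open subset of $\F_n$. A \emph{chart} is a $\GL(n,\R)$-translate of this embedding. A \emph{$k$-pencil} is a projective line of flags along which only $V_k$ varies. The field $X_k$ is tangent to the $k$-pencils, so a change of chart only rescales it.

The tangent space of a Grassmannian at $W_j$ is $\Hom(W_j,\R^m/W_j)$. By inspecting a pencil one sees the following.

\begin{lemma}\label{lem_neighbors}
If the derivative of $W_j$ along a horizontal vector of $\F_m$ is nonzero, then it has kernel $W_{j-1}$ and image $W_{j+1}/W_j$.
\end{lemma}

Fix $i$, let $M$ be the space of $(n-i)\times i$ matrices, and write $x\in N_n$ as
$$x=\begin{pmatrix}I&0\\q&I\end{pmatrix}\begin{pmatrix}y'&0\\0&y''\end{pmatrix},\qquad q\in M,\quad y=(y',y'')\in N_i\times N_{n-i}.$$
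Then $V_i$ is the graph of $q$. Let $\lambda$ be the last row of $(y')^{-1}$ and let $e$ be the first column of $y''$. Identifying $V_i$ with $\R^i$ and $\R^n/V_i$ with $\R^{n-i}$, we have $V_{i-1}=\ker\lambda$ and $V_{i+1}/V_i=\R e$. The fields $X_k$ act on $y'$ for $k<i$ and on $y''$ for $k>i$. Conjugating the elementary matrix by $y$ gives
$$X_i=\D_{v(y)},\qquad v(y)=e\lambda\in M,$$
a directional derivative in $q$. The map $y\mapsto(e,\lambda)$ is a submersion onto a product of two affine hyperplanes which miss the origins. Hence a nonzero bihomogeneous polynomial in $(e,\lambda)$ is nonzero for almost every $y$.

An \emph{$i$-box} is a product $\Omega\times Y$, where $Y=Y'\times Y''$ and the three factors are bounded, connected and open. Its \emph{plaques} are the sets $\{q\}\times Y$. Boxes will be compactly contained in the domain of $f$.

\subsection{Sobolev mappings}
We embed the Grassmannians in Euclidean space by means of orthogonal projections. A measurable mapping $f=(W_1,\dots,W_{m-1}):U\to\F_m$ is in $W^{1,p}_{\loc}$ if, in every chart of the domain, the distributional derivatives $X_kf$ are in $L^p_{\loc}$ and are horizontal almost everywhere. For continuous mappings this is the class defined in \cite{KMX}. Indeed, both definitions say that $f$ is absolutely continuous on almost every integral curve of each $X_k$, with horizontal velocity in $L^p_{\loc}$.

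By the Poincar\'e inequality, almost all of $U$ is covered by countably many measurable sets on which $f$ is Lipschitz for the Carnot--Carath\'eodory distances and takes values in one chart. A Lipschitz mapping from a measurable subset of a Carnot group to a Carnot group is Pansu differentiable almost everywhere \cite{Pa,Ma}. Thus for almost every $x$ the assignment $X_k\mapsto X_kf(x)$ extends, in charts, to a graded homomorphism $D_Pf(x):\fn_n\to\fn_m$.

Let $K$ be the subgroup generated by some of the $X_k$. By Fubini's theorem, $f$ is Sobolev on almost every left coset of $K$. A locally integrable function annihilated by these $X_k$ is locally constant, up to null sets, on almost every coset.

\subsection{Graded homomorphisms}
A graded homomorphism $\Phi:\fn_n\to\fn_m$ has a matrix, defined by $\Phi X_k=\sum_j\Phi_{jk}X_j$. For $\Phi=D_Pf$ we have $\Phi_{jk}\ne0$ exactly when $X_kW_j\neq0$. The rows $l+1,\dots,l+s$ form an \emph{increasing string of length $s$} if, for some $k$, the row $l+t$ has exactly one nonzero entry, in column $k+t$, for $1\le t\le s$. \emph{Decreasing strings} are defined with $k-t$ in place of $k+t$. Composing $f$ with $\psi$ reverses the order of the rows, and so exchanges the two kinds.

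We use \cite[Lemma~2.5]{KMX}: for $r\ge4$, every graded automorphism of $\fn_r$ has a diagonal or antidiagonal matrix, and is induced by a transformation $\gamma$ or $\psi\circ\gamma$ of $\F_r$.

\begin{lemma}\label{lem_strings}
\begin{enumerate}
\item An $s\times s$ block of consecutive rows and columns of $\Phi$ defines a graded endomorphism of $\fn_{s+1}$. If $s\ge3$ and this endomorphism is nonzero on the center, then the $s$ rows form a string, with its nonzero entries in the block. In particular, if $\Phi$ is nonzero on the layer of degree $s\ge3$, then it has a string of length $s$.
\item A row adjacent to a string of length at least $2$ either extends the string or is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The endomorphism is obtained by restricting $\Phi$ to a diagonal block of $\fn_n$ and projecting to a diagonal block of $\fn_m$. Every nonzero ideal of $\fn_{s+1}$ contains the one-dimensional center. So the endomorphism is an automorphism, and the block is diagonal or antidiagonal. A field $X_k$ outside the block commutes with $s-1\ge2$ consecutive generators of the block. The projection of $\Phi X_k$ therefore commutes with $s-1$ consecutive generators of $\fn_{s+1}$. Every generator is adjacent to one of these, so the projection is zero.

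(2). By symmetry we may assume that the rows $j-1,j$ have their nonzero entries in the columns $i-1,i$, and consider the row $j+1$. For $|k-i|\ge2$, the relation $[X_i,X_k]=0$ gives $\Phi_{j+1,k}\Phi_{ji}=0$. Next apply $\Phi$ to $[X_{i-1},[X_{i-1},X_i]]=0$ and $[X_i,[X_i,X_{i-1}]]=0$. The entries in position $(j+2,j-1)$ give
$$-2\Phi_{j+1,i-1}\Phi_{ji}\Phi_{j-1,i-1}=0,\qquad \Phi_{j+1,i}\Phi_{ji}\Phi_{j-1,i-1}=0.$$
Hence only $\Phi_{j+1,i+1}$ can be nonzero.
\end{proof}

For $2\le i\le n-2$ and $2\le j\le m-2$, let $E_{ij}\subset U$ be the set where the rows $j-1,j,j+1$ of $D_Pf$ form an increasing string in the columns $i-1,i,i+1$. It does not depend on the charts.

\section{Sobolev mappings on the fibers over a Grassmannian}\label{sec_fibers}

In this section $U\subset\F_n$ is connected and $f:U\to\F_m$ is a $W^{1,2}_{\loc}$-mapping, not necessarily continuous. Fix $i,j$ and an $i$-box. Our goal is the following.

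\begin{proposition}\label{prop_plaque}
Almost every plaque which meets $E_{ij}$ in positive measure is contained in $E_{ij}$, up to a null set. On such a plaque $W_j$ is almost everywhere equal to a constant $w$, and
$$W_{j-1}=\ker\alpha(\lambda),\qquad W_{j+1}/w=\R\beta(e)$$
for linear maps $\alpha:V_i^*\to w^*$ and $\beta:\R^n/V_i\to\R^m/w$ of rank at least $2$. In particular $X_k\chi_{E_{ij}}=0$ for all $k\neq i$.
\end{proposition}

\begin{corollary}\label{cor_four}
The set $E_{ij}\cap E_{i+1,j+1}$ is null or conull in $U$.
\end{corollary}

\begin{proof}
On a plaque contained in $E_{ij}$, the subspace $W_{j+1}$ is a rational function of $y$, and $X_{i+1}W_{j+1}\ne0$. By Lemma~\ref{lem_neighbors}, $W_{j+2}$ is rational as well. Hence $X_{i+2}W_{j+2}$ is zero almost everywhere or nonzero almost everywhere on the plaque. By Lemma~\ref{lem_strings}(2), the characteristic function of $E_{ij}\cap E_{i+1,j+1}$ is annihilated by $X_k$ for all $k\neq i$. The same argument in $(i+1)$-boxes, with $W_j$ and $W_{j-1}$, shows that it is annihilated by $X_k$ for all $k\ne i+1$. So it is constant.
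\end{proof}

The proof of the proposition requires three lemmas. We call a level set of $W_j$ in a plaque \emph{thick} if it has positive measure in the plaque.

\begin{lemma}\label{lem_closed}
On almost every plaque the following holds. If $l<i<k$, if $u$ is a smooth function of $W_{j-1}$ or of $W_{j+1}$, and if $\phi$ is a bounded Borel function of $W_j$, then
$$X_k(\phi\,X_lu)=X_l(\phi\,X_ku)$$
in the sense of distributions.
\end{lemma}

\begin{proof}
Since $[X_k,X_l]=0$, the matrix of $D_Pf$ satisfies $\Phi_{jk}\Phi_{j\pm1,l}=\Phi_{jl}\Phi_{j\pm1,k}$. For smooth $\phi$ this gives $X_k\phi\,X_lu=X_l\phi\,X_ku$. On almost every integral plane of $X_k,X_l$, the functions $\phi$ and $u$ are in the Euclidean space $W^{1,2}$, so $d(\phi\,du)=d\phi\wedge du=0$. This proves the identity for smooth $\phi$. It says that, for every test function $\zeta$, the pushforward under $W_j$ of the finite signed measure $(X_k\zeta\,X_lu-X_l\zeta\,X_ku)\,dy$ is zero. The identity for Borel $\phi$ follows.
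\end{proof}

\begin{lemma}\label{lem_thick}
In almost every plaque, almost every point of $E_{ij}$ lies in a thick level set.
\end{lemma}

\begin{proof}
We work in the Carnot group $K=N_i\times N_{n-i}$, whose horizontal fields are the $X_k$ with $k\ne i$. Let $Z$ be the complement of the thick level sets, and suppose that $Z\cap E_{ij}$ has positive measure. Choose a density point $y_0\in Z\cap E_{ij}$ which is an $L^2$-Lebesgue point of all the $X_kW_{j\pm1}$. There are smooth functions $u^\pm$ of $W_{j\pm1}$ such that $X_ku^\pm(y_0)$ equals $1$ for $k=i\pm1$ and $0$ otherwise.

The pushforward under $W_j$ of Lebesgue measure on $Z$ has no atoms. So there are $\{0,1\}$-valued Borel functions $\phi_r$ of $W_j$ whose averages over $B(y_0,r)$ tend to $1/2$ as $r\to0$. For $k>i$, Lemma~\ref{lem_closed} gives
$$X_k\phi_r=X_k\big(\phi_r(1-X_{i-1}u^-)\big)+X_{i-1}\big(\phi_rX_ku^-\big).$$
For $k<i$ there is a similar identity with $u^+$ and $X_{i+1}$. Thus $\chi_r(z)=\phi_r(y_0\delta_rz)$ satisfies $X_k\chi_r=\sum_lX_lg^r_{kl}$, where $g^r_{kl}\to0$ in $L^2_{\loc}(K)$.

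Let $\mathcal L=1-\sum_kX_k^2$ and $\zeta\in C^\infty_c(K)$. Then $X_k(\zeta\chi_r)=\sum_lX_l(\zeta g^r_{kl})+h^r_k$ with $h^r_k$ bounded in $L^2$, so
$$\zeta\chi_r=\mathcal L^{-1}\Big(\zeta\chi_r-\sum_kX_kh^r_k\Big)-\sum_{k,l}\mathcal L^{-1}X_kX_l(\zeta g^r_{kl}).$$
The first term is bounded in $W^{1,2}(K)$ by the energy estimate, and hence is precompact in $L^2_{\loc}$. Folland's estimate $\|X_kX_lw\|_2\le C\|\mathcal Lw\|_2$ \cite{Fo} and duality show that the second term tends to $0$ in $L^2$. A subsequence of $\chi_r$ therefore converges in $L^2_{\loc}$. The limit is constant, takes values in $\{0,1\}$, and has average $1/2$ on the unit ball. This is a contradiction.
\end{proof}

For the next lemma we use an elementary form of Stepanov's theorem on approximate partial derivatives. Let $S\subset M$ be bounded and measurable. We say that $g$ has \emph{derivative in measure} $\xi$ on $S$ in the direction $v$ if $r^{-1}(g(\cdot+rv)-g)\to\xi$ in measure on $S$ as $r\to0$. This depends only on $g|_S$, because $|S\setminus(S-rv)|\to0$. An integrable weak derivative is a derivative in measure. Since translations are continuous in measure, the directions in which the derivative exists form a vector space, and the derivative is linear in the direction.

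\begin{lemma}\label{lem_linear}
For almost every $q$ and every thick level set $A$ in $\{q\}\times Y$, there is a unique linear map $L_{q,A}$ on $M$ such that
$$X_iW_j(q,y)=L_{q,A}\,v(y)\quad\text{for almost every }y\in A.$$
If $g$ is measurable and $A_q=\{W_j(q,\cdot)=g(q)\}$ is thick for almost every $q$, then $g$ has derivative in measure $L_{q,A_q}v$ in every direction $v$.
\end{lemma}

\begin{proof}
For almost every $y$, the function $W_j(\cdot,y)$ has weak derivative $X_iW_j(\cdot,y)$ in the direction $v(y)$. Call such $y$ regular. Choose $y_1,y_2,\ldots\in Y$ independently and uniformly. Almost surely they are regular, and any $\dim M$ of the vectors $v(y_l)$ form a basis. Moreover, for fixed $q$, each of the countably many thick level sets almost surely contains infinitely many $y_l$. By Fubini's theorem we may fix one sequence which has these properties for almost every $q$.

For a set $I$ of $\dim M$ indices, let $S_I$ be the set of $q$ at which the values $W_j(q,y_l)$, $l\in I$, coincide, and let $g_I(q)$ be their common value. On $S_I$ the function $g_I$ has derivatives in measure along a basis. So it has a derivative in measure $L_I(q)v$ in every direction $v$. For each regular $y$, locality gives $X_iW_j(q,y)=L_I(q)v(y)$ for almost every $q\in S_I$ with $W_j(q,y)=g_I(q)$. There are countably many $I$, so Fubini's theorem yields $L_{q,A}$. It is unique because the $v(y)$ span $M$ as $y$ ranges over any set of positive measure. Finally, the sets $S_I\cap\{g=g_I\}$ cover almost all of $\Omega$, which gives the last assertion.
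\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_plaque}]
By Lemma~\ref{lem_thick}, some thick level set $A=\{W_j=w\}$ meets $E_{ij}$ in positive measure. By Lemma~\ref{lem_linear}, on $A$ we have $X_iW_j=\xi(e,\lambda)$ for a nonzero bilinear map $\xi$ with values in $\Hom(w,\R^m/w)$. The $2\times2$ minors of $\xi$ vanish on $A$, and hence identically. By unique factorization, $\xi=\beta\otimes\alpha$ for polynomial maps $\alpha$ into $w^*$ and $\beta$ into $\R^m/w$. They are bihomogeneous, and their bidegrees add up to $(1,1)$.

Lemma~\ref{lem_neighbors} gives $W_{j-1}=\ker\alpha$ and $W_{j+1}/w=\R\beta$ almost everywhere on $A$. These identities may be differentiated almost everywhere on $A$ along the $X_k$, $k\ne i$. Since $X_{i-1}W_{j-1}$ and $X_{i+1}W_{j+1}$ are nonzero on $A\cap E_{ij}$, the line $\R\alpha$ depends on $\lambda$ and the line $\R\beta$ depends on $e$. Therefore $\alpha=\alpha(\lambda)$ and $\beta=\beta(e)$ are linear, of rank at least $2$.

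On $A$ we now have $X_kW_{j-1}=0$ for $k>i$, and $X_{i-1}W_{j-1}=\rho(y')$ for a rational function $\rho\not\equiv0$. Lemma~\ref{lem_closed} with $\phi=\chi_A$ gives $X_k(\chi_A\rho)=0$ for all $k>i$. So $\chi_A$ is independent of $y''$. Using $W_{j+1}$ we see in the same way that it is independent of $y'$. Hence $A$ is conull in the plaque.

Almost everywhere on the plaque, then, $\Phi=D_Pf$ satisfies $\Phi_{j,i\pm1}=\Phi_{j-1,i+1}=0$. Consequently the entry of $\Phi[X_{i+1},[X_i,X_{i-1}]]$ in position $(j+2,j-1)$ is $\Phi_{j+1,i+1}\Phi_{ji}\Phi_{j-1,i-1}$, which is nonzero almost everywhere. By Lemma~\ref{lem_strings}(1), almost all of the plaque lies in $E_{ij}$.
\end{proof}

\section{Rigidity for pencil preserving maps}\label{sec_projective}

We now determine the mappings whose differential consists of a single string.

\begin{proposition}\label{prop_projective}
Let $r\ge4$, let $U\subset\F_n$ be connected, and let $f:U\to\F_r$ be a $W^{1,2}_{\loc}$-mapping. Suppose that almost everywhere the rows of $D_Pf$ form an increasing string in the columns $k+1,\dots,k+r-1$. Then $f$ has the form \eqref{eq_projective} almost everywhere.
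\end{proposition}

We use two classical facts.

(a) \emph{A measurable function on a rectangular box which is constant or fractional linear on almost every line parallel to an axis agrees almost everywhere with a rational function.} Indeed, its restrictions to three generic parallel coordinate hyperplanes are rational, by induction on the dimension. If two of them coincide, the function is independent of the remaining variable. Otherwise it is recovered from them by the invariance of the cross ratio.

(b) \emph{A rational map between projective spaces which maps generic lines projectively onto lines is induced by a linear map.} Indeed, homogeneous polynomials without a common factor still have no common factor on a generic line, so their degree is $1$.

\begin{proof}[Proof of Proposition~\ref{prop_projective}]
Locally $W_t=g_t(V_{k+t})$ for measurable maps $g_t$. Apply Proposition~\ref{prop_plaque} with $(i,j)=(k+2,2)$. On almost every plaque the transpose of $\alpha$ is a linear injection $\iota:W_2\to V_{k+2}$, and
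\begin{equation}\label{eq_iota}
W_1=\iota^{-1}(V_{k+1}).
\end{equation}
In particular $W_1$ is projective along almost every $(k+1)$-pencil in the box.

\emph{Step 1: $f$ is rational.} In a small $(k+1)$-box, choose generic points $y_l$ such that the $v(y_l)$ form a basis of $M$. Then $g_1$ is projective on almost every line in each of these directions. Applying (a) to generic affine coordinates of $g_1$, we see that $g_1$ is rational near every point. By Lemma~\ref{lem_neighbors}, so are $W_2,\dots,W_{r-1}$. Since $U$ is connected, $f$ agrees almost everywhere with a single rational map on $\F_n$. The algebraic identities obtained so far hold for this map at all generic flags.

\emph{Step 2: a distinguished line in $V_{k+1}$.} Let $V=V_{k+1}$ be generic. For $\lambda\in V^*$ consider the linear map $e\mapsto Dg_1(e\otimes\lambda)$ from $\R^n/V$ to $\Hom(W_1,\R^r/W_1)\simeq\R^r/W_1$. By Lemma~\ref{lem_neighbors}, its generic value spans the line $g_2(V+\R e)/W_1$. This line is independent of $\lambda$, but not of $e$. So these linear maps are pointwise proportional, and generically they have rank at least $2$. They are therefore multiples of one linear map $\beta_1$. Hence there is a vector $z\in V\setminus\{0\}$ with
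\begin{equation}\label{eq_z}
Dg_1(e\otimes\lambda)=\lambda(z)\beta_1(e).
\end{equation}
The line $Z(V)=\R z$ is a rational function of $V$.

Now vary $V$ inside a fixed $V_{k+2}=V+\R e$, and let $P(V_{k+2})=\iota(W_2)$. By \eqref{eq_iota}, $Dg_1(e\otimes\lambda)=0$ exactly when $\lambda$ vanishes on $V\cap P(V_{k+2})$. Thus
$$Z(V)=V\cap P(V_{k+2}).$$
So $Z$ maps a generic pencil projectively onto a projective line which depends only on $V_{k+2}$.

\emph{Step 3: the subspace $B$.} Fix a generic $V_k$. By (b), the restriction of $Z$ to $\{V\supset V_k\}=\mathbb P(\R^n/V_k)$ is induced by a linear map $\R^n/V_k\to\R^n$. Since $V=V_k\oplus Z(V)$ generically, its image $B$ is a complement of $V_k$. For a fixed generic $V_{k+1}\supset V_k$, the space $B$ is spanned by the planes $P(V_{k+2})$ with $V_{k+2}\supset V_{k+1}$ generic. As a rational function of the flag, $B$ thus depends only on $V_k$, and also only on $V_{k+1}$. It is annihilated by every $X_l$, so it is constant, and $Z(V)=V\cap B$.

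\emph{Step 4: the map $T$.} The fibers of $V\mapsto V\cap B$ are Zariski open subsets of Grassmannians. Their tangent spaces are spanned by the $e\otimes\lambda$ with $\lambda(z)=0$. By \eqref{eq_z}, $g_1$ factors through a rational map on $\mathbb P(B)$. By (b), this map is induced by a linear map $T:B\to\R^r$.

Suppose that $W_t=T(V_{k+t}\cap B)$ for some $t\le r-1$. Along a generic $(k+t)$-pencil, $W_t$ moves with nonzero derivative inside $T(V_{k+t+1}\cap B)$, which has dimension at most $t+1$. By Lemma~\ref{lem_neighbors}, this space is $W_{t+1}$. Induction gives \eqref{eq_projective}, and the case $t=r-1$ shows that $T$ is onto.
\end{proof}

\section{The $n=4$ case}\label{sec_four}

The aim of this section is to prove:

\begin{proposition}\label{prop_four}
Let $U\subset\F_4$ be connected and let $f:U\to\F_4$ be a continuous $W^{1,2}_{\loc}$-mapping. If $E_{22}$ has positive measure, then $f$ is the restriction of an element of $\GL(4,\R)$.
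\end{proposition}

\subsection{A criterion for weak differentiability}
The proof of the next lemma borrows the frequency splitting from velocity averaging \cite{GLPS} and the paraproduct from \cite{Bo}. Its last step is a variant of a theorem of Calder\'on and Capri \cite{CC}.

\begin{lemma}\label{lem_average}
Let $\Omega\subset\R^2$ be open, and let $X=\D_1+s\D_2$ on $\Omega\times\R$, with coordinates $(x,s)$. Let $J_+,J_-$ be disjoint compact intervals. Let $a_\pm,b_\pm$ be bounded functions which vanish for $s\notin J_\pm$, and whose derivatives along $X$ and $\D_s$ are in $L^2_{\loc}$. Suppose that
$$g(x)=\int a_+\D_sb_+\,ds=\int a_-\D_sb_-\,ds\quad\text{for almost every }x.$$
Let $\theta\in\R^2$, and suppose that $r^{-1}(g(\cdot+r\theta)-g)$ converges almost everywhere, along some sequence $r\to0$, to $\ell\in L^1_{\loc}(\Omega)$. Then $\D_\theta g=\ell$ in the sense of distributions.
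\end{lemma}

\begin{proof}
After multiplying $a_\pm,b_\pm$ by a cutoff function of $x$, we may assume that $\Omega=\R^2$ and that all supports are compact. Fourier transforms are taken in $x$. Write $a,b,J$ for either of the two triples.

\emph{Step 1: a commutator identity.} Integration by parts gives
$$\xi_2\int|\hat a|^2\,ds=-\int(\xi_1+s\xi_2)\,\D_s|\hat a|^2\,ds.$$
Hence $\||\xi_2|^{1/2}\hat a\|_2^2\le C\|Xa\|_2\|\D_sa\|_2$. Since $|\xi|\le C(|\xi_2|+|\xi_1+s\xi_2|)$ for $s\in J$, it follows that $a\in L^2(\R;H^{1/2}(\R^2))$. The same holds for $b$. So $a\,\D_2b$ is a well-defined distribution. Mollifying in $x$ and using $[\D_s,X]=\D_2$, we obtain
\begin{equation}\label{eq_commutator}
X(a\,\D_sb)=(Xa\,\D_sb-\D_sa\,Xb)+\D_s(a\,Xb)-a\,\D_2b.
\end{equation}

\emph{Step 2: decomposition of $g$.} Choose $\zeta_\pm\in C_c^\infty(\R)$ with disjoint supports, equal to $1$ near $J_\pm$. The closed cones
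$$Z_\pm=\{\xi:\xi_1+s\xi_2=0\text{ for some }s\in\operatorname{spt}\zeta_\pm\}$$
meet only at $0$. Choose smooth symbols $p_\pm$ which vanish near $0$ and on a conic neighborhood of $Z_\pm\setminus\{0\}$, and which for $|\xi|\ge1$ are homogeneous of degree $0$ and add up to $1$. Dropping the subscripts again, we claim that
\begin{equation}\label{eq_para}
p(D)(a\,\D_2b)\in p(D)\big(L^1(\R^2\times J)+L^2(\R^2\times J)\big).
\end{equation}

Let $\Pi$ be the Fourier projection onto a closed cone which meets $Z$ only at $0$ and contains a conic neighborhood of $\operatorname{spt}p$. Then $\|\nabla_x\Pi a\|_2\le C\|Xa\|_2$, and likewise for $b$. Let $a=\sum_{k\ge0}a_k$ be a smooth Littlewood--Paley decomposition in $x$, with partial sums $a_{\le k}$, and decompose $b$ in the same way. For a large constant $k_0$, write
$$a\,\D_2b=\sum_{|k-l|<k_0}a_k\,\D_2b_l+\sum_{k\ge k_0}a_{\le k-k_0}\,\D_2b_k+\sum_{k\ge k_0}a_k\,\D_2b_{\le k-k_0}.$$
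The first sum converges in $L^1$, by Step 1 and the Cauchy--Schwarz inequality. In the other two sums the low frequency factor changes the direction of a frequency by $O(2^{-k_0})$. Their images under $p(D)$ are thus unchanged if $b_k$ and $a_k$, respectively, are replaced by $\Pi b_k$ and $\Pi a_k$. After this replacement the $k$th terms have frequencies comparable to $2^k$, and $L^2$ norms at most $C2^k\|a\|_\infty\|\Pi b_k\|_2$ and $C2^k\|b\|_\infty\|\Pi a_k\|_2$. These bounds are square summable, which proves \eqref{eq_para}.

By \eqref{eq_commutator} and \eqref{eq_para},
$$p_\pm(D)X(a_\pm\D_sb_\pm)=p_\pm(D)(h_\pm+w_\pm+\D_sw_\pm'),$$
where $h_\pm\in L^1$ and $w_\pm,w'_\pm\in L^2$ vanish for $s\notin J_\pm$. The function
$$m(\xi,s)=\sum_\pm\frac{\zeta_\pm(s)p_\pm(\xi)}{\sqrt{-1}\,(\xi_1+s\xi_2)}$$
is a symbol of order $-1$ in $\xi$, smooth and compactly supported in $s$. Dividing by the symbol of $X$ and integrating in $s$, we get
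$$g=g_0+Ph,\qquad \widehat{Ph}(\xi)=\int m(\xi,s)\hat h(\xi,s)\,ds,$$
where $h=h_++h_-$. Here $g_0\in H^1(\R^2)$ collects the low frequencies of $g$ and the contributions of $w_\pm,w'_\pm$.

\emph{Step 3: the derivative of $Ph$.} Regard $h$ as an element of $L^1(\R^2;\mathcal H)$, where $\mathcal H$ is the Hilbert space $H^{-1}(\R)\supset L^1(\R)$. The operator $P$ has an integrable $\mathcal H^*$-valued kernel, and $\D_\theta P$ is a Calder\'on--Zygmund operator from $L^2(\R^2;\mathcal H)$ to $L^2(\R^2)$. Let $S$ be its extension of weak type $(1,1)$ \cite[Chapter~II, \S5]{St}. We have
$$r^{-1}\big(Ph(\cdot+r\theta)-Ph\big)=S\Big(\int_0^1h(\cdot+tr\theta)\,dt\Big),$$
because this holds on $L^1\cap L^2$ and both sides are continuous in measure with respect to $h\in L^1$. Letting $r\to0$ gives $Sh=\ell-\D_\theta g_0\in L^1_{\loc}$.

Let $h=h'+h''$ be the Calder\'on--Zygmund decomposition at height $\Lambda$, and let $O$ be the union of the doubled bad cubes. The integral of $|h|$ over the bad cubes tends to $0$ as $\Lambda\to\infty$. Hence $\Lambda|O|\to0$ and $\|h''\|_1\to0$. The standard estimates give
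$$\|Sh''\|_{L^1(\R^2\setminus O)}\le C\|h''\|_1,\qquad \|Sh'\|_{L^1(O)}\le C(\Lambda|O|\,\|h\|_1)^{1/2}.$$
Since $Sh\in L^1_{\loc}$, it follows that $Sh'\to Sh$ in $L^1_{\loc}$. But $Sh'=\D_\theta Ph'$, and $Ph'\to Ph$ in $L^1$. Therefore $\D_\theta Ph=Sh$ as distributions.
\end{proof}

\subsection{Mappings which are close to the identity on the plaques}
For $n=4$ and $i=2$ we use coordinates $y=(s,t)$ with $\lambda=(s,1)$ and $e=\binom1t$. Thus $M\simeq\R^4$ and
$$X_1=-\D_s,\qquad X_3=\D_t,\qquad X_2=\D_{v(s,t)},\qquad v(s,t)=\begin{pmatrix}s&1\\st&t\end{pmatrix}.$$
We write a mapping into $N_4$ as $f=(G,\sigma,\tau)$ in the same coordinates. Then $\sigma,G,\tau$ are smooth functions of $W_1,W_2,W_3$, respectively, and $X_kG\in\R\,v(\sigma,\tau)$ for all $k$. Let $Q=(-1,1)^2$.

\begin{lemma}\label{lem_local}
There is an $\eps\in(0,\frac1{10})$ with the following property. Let $\Omega\subset M$ be a ball, and let $f$ be a continuous $W^{1,2}_{\loc}$-mapping from a neighborhood of $\overline\Omega\times\overline Q$ to $N_4$. Suppose that $|\sigma-s|\le\eps$ and $|\tau-t|\le\eps$ on $\Omega\times Q$. Then either $E_{22}$ is conull in $\Omega\times Q$, or it is null there and some fixed value is attained by $G$ on almost every plaque.
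\end{lemma}

\begin{proof}
\emph{Step 1: a distinguished level set.} Let $\rho_1,\rho_2\in C^\infty_c(-\frac12,\frac12)$ have integral $1$, and let $\phi_1,\phi_2$ be bounded Borel functions. By Lemma~\ref{lem_closed}, on almost every plaque
$$\phi_1(G)\rho_1(\sigma)\,d\sigma=du_1,\qquad\phi_2(G)\rho_2(\tau)\,d\tau=du_2$$
with $u_1,u_2\in W^{1,2}(Q)$. The function $u_1$ is constant near each of the sides $s=\pm1$; let $P_1(\phi_1)$ be its increment between them. Define $P_2(\phi_2)$ likewise with $u_2$ and the sides $t=\pm1$. Then $P_1(1)=P_2(1)=1$.

By Stokes' theorem, $\int_Qdu_1\wedge du_2$ is unchanged when $u_1$ is replaced by a smooth function of $s$ with the same values near $s=\pm1$, and similarly for $u_2$. So the signed measure
$$\mu(\phi)=\int_Q\phi(G)\rho_1(\sigma)\rho_2(\tau)\,d\sigma\wedge d\tau$$
satisfies $\mu(\phi_1\phi_2)=P_1(\phi_1)P_2(\phi_2)$. It follows that $\mu=P_1=P_2$. In particular $\mu$ depends on neither $\rho_2$ nor $\rho_1$. It is multiplicative and $\mu(1)=1$, so it is the Dirac mass at a point $g(q)$. For each admissible $\rho_1$ and almost every $(q,t)$ we have
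\begin{equation}\label{eq_period}
g(q)=\int_{-1}^1G\,\rho_1(\sigma)\,\D_s\sigma\,ds.
\end{equation}
Let $A_q=\{G(q,\cdot)=g(q)\}$. Taking $\phi=\chi_{\{g(q)\}}$ and $\rho_1,\rho_2$ with small supports, we see that $A_q\cap\{d\sigma\wedge d\tau\ne0\}$ has positive measure in the $3\eps$-neighborhood of every point of $\frac12Q$.

\emph{Step 2: the derivative in measure.} By Lemma~\ref{lem_linear}, $g$ has a derivative in measure $L_q:M\to M$, and
$$L_qv(s,t)=X_2G\in\R\,v(\sigma,\tau)\quad\text{almost everywhere on }A_q.$$
A linear map which has every $v(y)$, $y\in\frac12Q$, as an eigenvector is a scalar, since the eigenvalue is continuous in $y$ and these vectors span $M$. By compactness of the unit sphere of linear maps, it follows that
\begin{equation}\label{eq_scalar}
L_q=\kappa(q)\id+R(q),\qquad|R(q)|\le\eta|\kappa(q)|,
\end{equation}
where $\kappa=\frac14\operatorname{tr}L$ and $\eta=\eta(\eps)\to0$ as $\eps\to0$.

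Suppose that $\kappa(q)\neq0$. Then $L_q$ is invertible. On $A_q$ we have $X_1G=X_3G=0$ and $X_2G\neq0$, so $D_Pf$ is an automorphism almost everywhere on $A_q\cap\{d\sigma\wedge d\tau\ne0\}$. If it were antidiagonal on a subset of positive measure, Proposition~\ref{prop_plaque} for $\psi\circ f$ would give $\D_s\sigma=0$ on the plaque, which is impossible. So the plaque lies in $E_{22}$, by Proposition~\ref{prop_plaque}.

Conversely, if the plaque lies in $E_{22}$, then $A_q$ is conull in $Q$, and $0<|L_q|\le C\|X_2G(q,\cdot)\|_{L^2(Q)}$. We conclude that $L\in L^2(\Omega)$, and that $E_{22}=\{\kappa\ne0\}\times Q$ in $\Omega\times Q$, up to a null set.

\emph{Step 3: $L$ is the weak derivative of $g$.} For fixed $t$ we have $v(s,t)=v_1+sv_2$, where $v_1,v_2$ span the plane $M_t$ of matrices with image in $\R\binom1t$. Use \eqref{eq_period} twice, with $\rho_1$ supported in $(\frac14,\frac12)$ and in $(-\frac12,-\frac14)$. The two functions $a_\pm=G\rho_1(\sigma)$ vanish unless $0.15\le\pm s\le0.6$. Let $b_\pm$ be $\sigma$ times a smooth function of $s$ which is $1$ there and vanishes unless $0.1\le\pm s\le0.7$.

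Along a suitable sequence $r\to0$, the difference quotients of $g$ in the directions $v_1,v_2$ converge almost everywhere. So for almost every $t$, Lemma~\ref{lem_average} applies to the components of $g$ on almost every plane parallel to $M_t$. Hence $\D_vg=Lv$ weakly for $v\in M_t$. Two of the planes $M_t$ span $M$, so $Dg=L$.

\emph{Step 4: the zero set of $\kappa$.} In linear coordinates on $M$, Step 3 gives $\D_kL_{ll}=\D_lL_{lk}$. For $l\ne k$ this reads $\D_k\kappa=\D_lR_{lk}-\D_kR_{ll}$. On a ball $B\Subset\Omega$ we use the scale invariant inequality $\|\kappa-\kappa_B\|_{L^2(B)}\le C\|\nabla\kappa\|_{H^{-1}(B)}$ of Ne\v cas \cite{Ne}, where $\kappa_B$ is the average. Together with \eqref{eq_scalar} it gives, for small $\eps$,
$$\|\kappa-\kappa_B\|_{L^2(B)}\le C\eta\|\kappa\|_{L^2(B)}\le\tfrac14\|\kappa\|_{L^2(B)}.$$
Hence $\|\kappa-\kappa_B\|_{L^2(B)}^2\le\frac19\kappa_B^2|B|$. So the proportion of $B$ occupied by $\{\kappa=0\}$ is either $1$ or at most $\frac19$. This proportion is continuous on the connected family of balls $B\Subset\Omega$, and therefore the same alternative holds for all of them. In the first case $L=0$ and $g$ is constant. In the second case $\{\kappa=0\}$ has no density points, so it is null.
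\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_four}]
We first make an observation. Suppose that every neighborhood of $x$ meets $E_{22}$ in positive measure, and that $f$ agrees with an element of $\GL(4,\R)$ on a plaque through $x$. Then $f$ agrees with an element of $\GL(4,\R)$ near $x$. To see this, compose $f$ with a linear map and choose a dilated chart centered at $x$, so that $f=\id$ on $\{0\}\times\overline Q$. By continuity, Lemma~\ref{lem_local} applies on a small ball $\Omega$ about $0$. Thus $E_{22}$ is conull near $x$, and Proposition~\ref{prop_projective} applies.

When $n=m=4$, the maps $\alpha,\beta$ of Proposition~\ref{prop_plaque} are isomorphisms. So $f$ agrees with an element of $\GL(4,\R)$ on almost every plaque which meets $E_{22}$ in positive measure. By the observation, for some $\gamma$ the interior $O$ of $\{f=\gamma\}$ is nonempty.

Let $x\in U\cap\overline O$ and take a $2$-box about $x$. On almost every plaque which meets $O$, the map $f$ is real analytic, and hence equal to $\gamma$. By continuity, $f=\gamma$ on the plaque through $x$. The observation now shows that $f$ is analytic near $x$, so $x\in O$. Since $U$ is connected, $O=U$.
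\end{proof}

\section{The proofs of Theorems~\ref{thm_main} and \ref{thm_split}}\label{sec_proofs}

Let $K_i\simeq N_4$ be the subgroup of $N_n$ generated by $X_{i-1},X_i,X_{i+1}$. Let $\varpi_j:N_m\to N_4$ be the homomorphism which extracts the diagonal block with indices $j-1,\dots,j+2$. If $f$ takes values in a chart, put
$$f_x(z)=\varpi_j(f(xz)),\qquad z\in K_i.$$
For almost every $x$ this is a $W^{1,2}_{\loc}$-mapping. By Lemma~\ref{lem_strings}(1), its set $E_{22}$ is $\{z:xz\in E_{ij}\}$, up to a null set.

\begin{lemma}\label{lem_three}
If $U\subset\F_n$ is connected and $f:U\to\F_m$ is a continuous $W^{1,2}_{\loc}$-mapping, then each $E_{ij}$ is null or conull.
\end{lemma}

\begin{proof}
By continuity, $f$ locally takes values in a chart. Proposition~\ref{prop_four}, applied to the maps $f_x$, shows that $\chi_{E_{ij}}$ is locally constant on almost every coset of $K_i$. Thus $X_i\chi_{E_{ij}}=0$. The other horizontal derivatives vanish by Proposition~\ref{prop_plaque}.
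\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_split}]
Let $s=3$ if $f$ is continuous, and $s=4$ otherwise. Apply Lemma~\ref{lem_three} or Corollary~\ref{cor_four} to $f$ and to $\psi\circ f$. It follows that each string of length at least $s$, in a prescribed position, occurs in $D_Pf$ on a null or a conull set. Hence the maximal strings of length at least $s$ are the same at almost all points.

By Lemma~\ref{lem_strings}(2), the rows adjacent to these strings vanish. The corresponding subspaces $W_l$ are therefore constant, and we let them form the partial flag $(A_l)$. The differential of $f$ is the direct sum of the differentials of the resulting factors. A factor which corresponds to one of the strings is projective, by Proposition~\ref{prop_projective}; for a decreasing string we first compose with a duality. The other factors have no string of length $s$, so they have step at most $s-1$ by Lemma~\ref{lem_strings}(1).
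\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_embed}]
On a set of positive measure, the differential of some factor is nonzero on the layer of degree $n-1\ge3$. That factor is therefore projective, with target $\F(H)$ where $\dim H\ge n$. By \eqref{eq_projective}, $k=0$ and $T$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_gap}]
After a dilation we may work in a chart in which $U$ contains a large ball about the identity. Let $f$ be uniformly close to the identity on this ball, and take $j=i$. For $x$ near the identity, $f_x$ is uniformly close to the identity of $N_4$ on $\Omega\times Q$, where $\Omega$ is the unit ball. So Lemma~\ref{lem_local} applies, and its second alternative is impossible. Hence every $E_{ii}$ has positive measure, and is conull by Lemma~\ref{lem_three}. Now use Proposition~\ref{prop_projective} with $r=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
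Case (1) is Corollary~\ref{cor_embed} with $m=n$. For $n\ge5$ its proof does not need continuity, since then $n-1\ge4$.

In case (2), after composing with linear maps and possibly with $\psi$, we may assume that $f$ fixes the identity of $N_n$ and has Pansu differential $\id$ there. Then $\delta_r^{-1}\circ f\circ\delta_r\to\id$ locally uniformly. The dilations are induced by diagonal matrices, so Corollary~\ref{cor_gap} shows that $f$ agrees with an element of $\GL(n,\R)$ on an open set. Thus (1) holds.
\end{proof}

\section{Flexibility below the exponent $2$}\label{sec_example}

We now prove Theorem~\ref{thm_sharp}. Write $N=N_n$ and $\delta=\delta_2$. Let $h:N\to\R$ be the entry in position $(2,1)$. It is a homomorphism, with $X_1h=1$ and $X_kh=0$ for $k>1$. The integer matrices in $\ker h$ form a cocompact lattice $\Lambda$ of $\ker h$, and $\delta\Lambda\subset\Lambda$. We construct $f$ on the slab $S=\{1\le h\le2\}$ and then extend it by dilation. Until the last step, metric notions refer to a left invariant Riemannian metric, and integrals are taken modulo $\delta\Lambda$.

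\emph{Step 1: cubulation.} Choose a $\Lambda$-invariant smooth triangulation of $\{h=1\}$ and transport it by $\delta$ to $\{h=2\}$. A smooth triangulation of the boundary of a compact manifold extends to the manifold \cite[Theorem~10.6]{Mu}. So we may extend to a $\delta\Lambda$-invariant triangulation of $S$. Cut each simplex barycentrically into cubes, one for each vertex.

We identify cells by $\delta\Lambda$, by $\Lambda$ on $\{h=1\}$, and by $\delta:\{h=1\}\to\{h=2\}$. There are finitely many classes, and no cell is identified with itself nontrivially. All choices below are made on one cell in each class, by induction on the dimension, and then transported. The resulting maps commute with the identifications.

\emph{Step 2: horizontal edges.} We construct successive dyadic subdivisions $\mathcal K_k$ of the cubulation, of mesh at most $2^{-k}$, and Lipschitz maps $\Gamma_k:S\to N$, starting from $\Gamma_0=\id$. We require that $\Gamma_k$ be horizontal on the edges of $\mathcal K_k$, be within $2^{-k}$ of $\Gamma_{k-1}$, and, for $k\ge2$, agree with $\Gamma_{k-1}$ on the edges of $\mathcal K_{k-1}$.

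To do this, take $\mathcal K_k$ very fine. On each edge not contained in an edge treated earlier, replace $\Gamma_{k-1}$ by a Carnot--Carath\'eodory geodesic with the same endpoints. On the $1$-skeleton the new map is $\Gamma_{k-1}\exp u$, where $u$ is Lipschitz and uniformly small. Extend $u$ over the higher cells by coning.

\emph{Step 3: retraction towards the edges.} Identify a cell of $\mathcal K_k$ with $[-1,1]^d$. Let $\mu(w)$ be the second smallest of the numbers $|w_1|,\dots,|w_d|$, with $\mu=1$ if $d\le1$. Let $c:\R\to[-1,1]$ be the nearest point projection. For $\eps_k\in(0,1)$, define
$$r_k(w)_l=c\Big(\frac{w_l}{\max(\mu(w),\eps_k)}\Big).$$
These formulas are compatible on faces. They define a Lipschitz map $r_k:S\to S$ which preserves each cell and fixes the $1$-skeleton. It has two further properties.

First, $|Dr_k|\le C/\mu$ in cube coordinates, and $|\{\mu<t\}|\le Ct^2$. So for $p<2$, the $L^p$ norm of $Dr_k$ on each cell is bounded independently of $\eps_k$.

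Second, $r_k$ maps $\{\mu\ge\eps_k\}$ into the $1$-skeleton. The rest of a cell $\Sigma$ consists of boundedly many rectangular boxes of measure $O(\eps_k^2)$. Each is mapped affinely onto a face of dimension at least $2$, with derivative of norm $1/\eps_k$. So if $\varphi\ge0$ vanishes on the $1$-skeleton, then
\begin{equation}\label{eq_faces}
\int_\Sigma(\varphi\circ r_k)|Dr_k|^p\le C\eps_k^{2-p}\sum_{\Sigma'}\int_{\Sigma'}\varphi,
\end{equation}
where $\Sigma'$ ranges over the faces of $\Sigma$ of dimension at least $2$, including $\Sigma$.

Put $R_k=r_k\circ\dots\circ r_1$ and $f_k=\Gamma_k\circ R_k$. The maps $f_k$ converge uniformly to a continuous map $f$. Let $B_k$ be the set of points which $R_k$ does not map into the $1$-skeleton of $\mathcal K_k$. Then $B_{k+1}\subset B_k$. Outside $B_k$ we have $f_l=f_k$ for all $l\ge k$, and there $Df_k$ almost everywhere has horizontal image and rank at most $1$.

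Apply \eqref{eq_faces} successively to $r_1,\dots,r_k$, and then the first property to $\Gamma_{k+1}\circ r_{k+1}$. This gives
$$\int_{B_k}|Df_{k+1}|^p\le C_{k,p}\,\eps_k^{2-p},\qquad|B_k|\le C_k\eps_k^2,$$
with constants independent of $\eps_k$ and $\eps_{k+1}$. Choose the $\eps_k$ successively so that
$$\|Df_{k+1}\|_{L^{2-1/k}(B_k)}+|B_k|\le2^{-k}.$$
Then $f_k\to f$ in the Riemannian space $W^{1,p}$ for every $p<2$. Almost everywhere, $Df$ has horizontal image and rank at most $1$.

\emph{Step 4: extension.} Define $f(\delta^lx)=\delta^lf(x)$ for $x\in S$ and $l\in\mathbb Z$, and let $f=\id$ on $\{h\le0\}$. By Step 1, the definitions agree on the common boundaries of the slabs. On $\{h>0\}$ the Carnot--Carath\'eodory distance from $x$ to $f(x)$ is at most $Ch(x)$. Hence $f$ is continuous on $N$.

On $\{h>0\}$ the functions $|X_kf|$ are invariant under $\delta$ and periodic on each slab. So the integral of $|X_kf|^p$ over the intersection of $\delta^lS$ with a fixed bounded set is $O(2^l)$ as $l\to-\infty$. These integrals are summable. The fields $X_k$ with $k>1$ are tangent to the level sets of $h$. Each integral curve of $X_1$ crosses $\{h=0\}$ once, and $f$ is continuous there. Thus $f$ is locally absolutely continuous along almost every integral curve of each $X_k$, with horizontal derivative in $L^p_{\loc}$. This shows that $f\in W^{1,p}_{\loc}$ for all $p<2$.

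Finally, a graded homomorphism of rank at most $1$ on the first layer vanishes on the higher layers. So $\operatorname{rank}D_Pf\le1$ almost everywhere on $\{h>0\}$. \qed

\end{document}
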